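\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\p{\mathfrak{p}}
\def\ord{\operatorname{ord}}
\def\bu{\mathbf{u}}
\def\bm{\mathbf{m}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf On the order of supercongruences\\[4pt] for recurrent sequences}
\footnote{MSC2020: 11B37, 11A07, 11J61, 11J85.\\
Keywords: supercongruence, linear recurrence, holonomic sequence, Fermat quotient, Wronskian.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}
\begin{abstract}
We bound the power of a prime $p$ that divides the $p$-th term $u_p\neq 0$ of a recurrent sequence of algebraic numbers. For a linear recurrence with constant coefficients, of any order, the primes for which the exponent is at least $w$ have upper density $O(w^{-c})$, with an explicit $c>0$. For a recurrence with polynomial coefficients, the exponent is less than $p^{1/2+\varepsilon}$ for all but $O(x^{1-\eta})$ primes $p\leq x$. As a consequence, the Fermat quotients of multiplicatively independent rational numbers are algebraically independent in Rosen's ring $\widehat{\mathcal A}$.
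\end{abstract}

%=====================================================================
\section{Introduction}

Many congruences of number theory say that a prime $p$, or a power of it, divides the $p$-th term of a sequence $(u_n)$ defined by a recurrence. The theorems of Fermat, Wilson and Wolstenholme are of this kind. So are the supercongruences for Ap\'ery numbers, see \cite{Ge,Be}, and the congruences behind the integrality phenomena of mirror symmetry, see \cite{SVW}. All of them are lower bounds for $\ord_p u_p$. This article is about upper bounds. The usual probabilistic model, see \cite{CDP}, predicts that $\ord_p u_p$ rarely exceeds the value forced by such general congruences. In particular it should be bounded for most primes.

The known bounds are far from this prediction. The size of $u_p$ gives $\ord_pu_p\ll p/\log p$ if the recurrence has constant coefficients, and $\ord_pu_p\ll p$ if it has polynomial coefficients. For sequences such as $a^{n-1}-b^{n-1}$, Stewart \cite{St}, using the estimates of Yu \cite{Yu} for $p$-adic logarithmic forms, obtained for all large $p$ a bound of the shape $p\exp(-c\log p/\log\log p)$. For these two-term sequences there are also conditional results, see \cite{Si,MS}. Logarithmic forms do not apply to a sequence such as $2^n+3^n-5^n$. For sequences of this type, and for general recurrences with polynomial coefficients, we know of no published bound that saves a power of $p$, even for most primes. The results of \cite{CZ,ALPS} on the integers $n$ dividing $u_n$ do not apply, since their exceptional sets may contain all the primes.

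To state our results, let $K$ be a number field. For $\alpha\in K^\times$ and a rational prime $p$ put
$$
v_p(\alpha):=\max_{\p\mid p}\ord_\p\alpha ,
$$
where $\p$ runs through the primes of $K$ above $p$. A sequence $(u_n)$ in $K$ is \emph{holonomic} of order at most $r$ if
\begin{equation}\label{eq rec}
P_r(n)u_{n+r}+\cdots+P_1(n)u_{n+1}+P_0(n)u_n=0
\end{equation}
for all large $n$, where $P_0,\ldots,P_r\in K[t]$ are not all zero. If the $P_j$ are constant we call it a \emph{linear recurrence}, and its \emph{rank} is the rank of the multiplicative group generated by the nonzero characteristic roots. Our main theorem proves the prediction above for every linear recurrence.

\begin{theo}\label{main1}
Let $(u_n)$ be a linear recurrence in $K$ of rank $d$. There is a constant $C$ such that for all $x\geq 2$ and $1\leq w\leq x^{1/4}$,
$$
\#\{p\leq x:\ u_p\neq 0,\ v_p(u_p)\geq w\}\ \leq\ C\,w^{-\frac{1}{2d+5}}\,\pi(x).
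$$
\end{theo}

Thus, among the primes with $u_p\ne0$, the exponent $v_p(u_p)$ is bounded outside a set of arbitrarily small upper density. If $\psi(p)\to\infty$, however slowly, then the primes with $u_p\neq0$ and $v_p(u_p)>\psi(p)$ have density zero. We make no assumption on dominant roots, multiple roots or degeneracy.

For polynomial coefficients we obtain essentially the square root of the trivial bound.

\begin{theo}\label{main2}
Let $(u_n)$ be a holonomic sequence in $K$ of order at most $r$, and let $0<\varepsilon\leq \frac14$. There is a constant $C$ such that for all $x\geq2$,
$$
\#\{p\leq x:\ u_p\neq 0,\ v_p(u_p)\geq p^{\frac12+\varepsilon}\}\ \leq\ C\,x^{1-\frac{\varepsilon}{2r+3}}.
$$
\end{theo}

We expect that $v_p(u_p)$ is bounded for most primes in this case too, but we do not prove it.

Rosen \cite{Ro1,Ro2} has organized supercongruences into a $\Q$-algebra $\widehat{\mathcal A}$, in which an identity is a congruence that holds modulo every fixed power of $p$ for all large $p$. It follows from Theorem \ref{main1} that $p$ and the Fermat quotients $(a^{p-1}-1)/p$, $a=2,3,5,7,\ldots$, are algebraically independent in this ring, see Corollary \ref{coro fermat}.

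The idea of the proofs is the following. The term $u_{n-i}$ is a function of the state of the recurrence at time $n$, and it vanishes on a hypersurface $H_i$ of the space of states. If $v_p(u_p)$ is large, then the state at time $p+i$ is $p$-adically close to $H_i$. We add a new variable $z$ and construct a polynomial that vanishes on each $\{z=i\}\times H_i$, to high order in the direction of $z$ only. Since $p+i\equiv i \pmod p$, its value at a single time $n$ is divisible by high powers of all the exceptional primes in a long interval, and so it is zero. A Wronskian in $z$ shows that this cannot happen for many $n$. The use of congruences at many primes in one auxiliary construction goes back to \cite{Do,PZ}, the polynomials of Section \ref{section bin} are those of Fel'dman \cite{Fe} and Tijdeman \cite{Ti}, and Wronskians have served to bound multiplicities since the work of Thue.

Section \ref{section bin} contains two elementary lemmas. In Section \ref{section aux} we prove a counting statement about vectors and subspaces, from which both theorems follow. Theorem \ref{main1} is deduced in Section \ref{section main1}. In Section \ref{section hol} we construct the hypersurfaces $H_i$ for a holonomic sequence, and in Section \ref{section main2} we prove Theorem \ref{main2}. Section \ref{section app} gives some consequences.

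%=====================================================================
\section{Binomial polynomials and linear equations}\label{section bin}

Let $\O$ be the ring of integers of $K$. For a vector, matrix or polynomial $a$ with entries in $\O$, its \emph{size} $\|a\|$ is the maximum of $1$ and of the absolute values of all conjugates of its entries. For a polynomial $F(z)$ we write $F^{[j]}:=F^{(j)}/j!$.

Fix an integer $B\geq1$ and let $\ell_B$ be the least common multiple of $1,\ldots,B$. By Chebyshev's estimate, $\log\ell_B\ll B$. For $a=qB+b$ with $q\geq 0$ and $0\leq b<B$ define
$$
\Delta_a(z):=\binom{z}{B}^{q}\binom{z}{b}.
$$
This polynomial has degree $a$, and its coefficients are $p$-integral for every prime $p>B$.

\begin{lemm}\label{lemm bin}
For all integers $n,j\geq0$ we have
$$
\ell_B^{\,j}\,\Delta_a^{[j]}(n)\in\Z,\qquad |\Delta_a^{[j]}(n)|\leq\binom{n+B}{B}^{q+1}.
$$
\end{lemm}

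\begin{proof}
For $1\leq k\leq B$ the formula $\binom zk=(-1)^{k-1}\frac zk\prod_{l=1}^{k-1}(1-\frac zl)$ shows that $\binom{\ell_Bt}{k}\in\Z[t]$. By Vandermonde's identity, $\binom{n+\ell_Bt}{k}\in\Z[t]$. Hence $\Delta_a(n+\ell_Bt)\in\Z[t]$, which is the first assertion. On the circle $|z-n|=1$ we have $|\binom zk|\leq\binom{n+k}{k}\leq\binom{n+B}{B}$ for $k\le B$, and the second assertion follows from Cauchy's inequality.
\end{proof}

\begin{lemm}\label{lemm lin}
Let $Z\geq1$.
\begin{description}
\item[(i)] A system of $M$ homogeneous linear equations in $N\geq 2M$ unknowns, with coefficients in $\O$ of size at most $Z$, has a nonzero solution in $\O^N$ of size at most $C_KNZ$. Here $C_K$ depends only on $K$.
\item[(ii)] Let $U\subset K^\rho$ be spanned by vectors in $\O^\rho$ of size at most $Z$. Then $U$ is the zero set of $\rho-\dim U$ linear forms with coefficients in $\O$ of size at most $(\rho Z)^\rho$.
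\end{description}
\end{lemm}

\begin{proof}
Part (i) is Siegel's lemma, see \cite[Ch.~I, \S2]{La}. For (ii), choose a basis of $U$ among the given vectors, and a nonzero maximal minor of the resulting matrix. Bordering this minor with a row of unknowns and with each remaining column gives the required forms.
\end{proof}

%=====================================================================
\section{The auxiliary polynomial}\label{section aux}

We denote by $\langle\cdot,\cdot\rangle$ the standard bilinear form on $K^\rho$. In this section all implied constants depend only on $K$.

Let $x\geq2$ and $H,E\geq0$ be real numbers. Let $T\geq 2$ and $B,L,\rho,w$ be positive integers, put $I:=TB$, and assume that
\begin{equation}\label{eq range}
x^{1/3}\leq I\leq x,\qquad 2L\leq I,\qquad 4\rho\leq w.
\end{equation}

\begin{prop}\label{prop count}
Let $\PP$ be a set of primes in $(x,2x]$. Suppose that we are given subspaces $U_i\subset K^\rho$ for $0\leq i<I$, and vectors $\xi_n\in\O^\rho$ for $x<n\leq4x$, with the following properties.
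\begin{description}
\item[(i)] Each $U_i$ is the zero set of at most $\rho/T$ linear forms with coefficients in $\O$. These forms and the vectors $\xi_n$ have size at most $e^H$.
\item[(ii)] For each $p\in\PP$ there is a prime $\p\mid p$ such that $\ord_\p\langle f,\xi_{p+i}\rangle\geq w$ for all $0\leq i<I$ and all $\p$-integral $f\in U_i$.
\item[(iii)] For each nonzero $f\in K^\rho$, at most $E$ integers $n\in(x,3x]$ satisfy $\langle f,\xi_{n+k}\rangle=0$ for all $0\leq k<L$.
\end{description}
Then
\begin{equation}\label{eq count}
\#\PP\ \ll\ \frac{x}{\log x}\left(\frac{\log(2x/B)}{T}+\frac{H}{wI}+\frac{E+\rho LB}{x}\right).
\end{equation}
\end{prop}

\begin{proof}
Put $\Lambda:=wB\log(2x/B)$. Since $B\leq x/2$, we have $\Lambda\geq wB$. Lemma \ref{lemm bin} and the inequality $\binom{n+B}{B}\leq (e(n+B)/B)^B$ give
\begin{equation}\label{eq delta}
|\ell_B^{\,j}\Delta_a^{[j]}(n)|\leq e^{O(\Lambda)}\qquad (a<2wB,\ \ j<w,\ \ 0\leq n\leq4x).
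\end{equation}

\emph{Step 1: construction.} We look for a nonzero vector of polynomials
$$
F(z)=\sum_{0\le a<2wB}\Delta_a(z)\,c_a,\qquad c_a\in\O^\rho,
$$
such that
\begin{equation}\label{eq cond}
F^{[j]}(i)\in U_i\qquad(0\leq i<I,\ \ 0\leq j<w).
\end{equation}
There are $2wB\rho$ unknowns, and by (i) there are at most $Iw\rho/T=wB\rho$ equations. After multiplication by $\ell_B^{\,j}$, the equations have coefficients in $\O$ of size $e^{H+O(\Lambda)}$. Moreover $\log(2wB\rho)\ll\Lambda$, because $\rho\leq w$. Lemma \ref{lemm lin}(i) gives a nonzero solution with $\|c_a\|\leq e^{H+O(\Lambda)}$. The $\Delta_a$ have distinct degrees, so $F\neq0$.

\emph{Step 2: vanishing.} For $x<m\leq4x$ and $0\le j<w/2$ consider
$$
\beta_{m,j}:=\ell_B^{\,j}\,\langle F^{[j]}(m),\xi_m\rangle\in\O .
$$
By \eqref{eq delta}, its size is $e^{O(\Lambda+H)}$. Let $p\in\PP$ be such that $i:=m-p$ lies in $[0,I)$, and let $\p$ be as in (ii). Since $p>B$, the coefficients of $F$ are $\p$-integral. Taylor's formula at $z=i$ gives
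$$
\beta_{m,j}=\ell_B^{\,j}\sum_{l\geq j}\binom lj\,p^{\,l-j}\,\langle F^{[l]}(i),\xi_{p+i}\rangle .
$$
The terms with $l<w$ have order at least $w$ at $\p$, by \eqref{eq cond} and (ii). The terms with $l\geq w$ have order at least $l-j>w/2$. Therefore
\begin{equation}\label{eq ord}
\ord_\p\beta_{m,j}\geq w/2 .
\end{equation}

For an integer $n$ put
$$
\nu(n):=\#\{p\in\PP:\ 0\leq n-p<I/2\}.
$$
This function is supported in $(x,3x]$. Let $n\in(x,3x]$ and $0\leq k<L$. As $L\leq I/2$, the inequality \eqref{eq ord} applies to $m=n+k$ and to every prime counted by $\nu(n)$. If $\beta_{n+k,j}\neq0$, its norm therefore satisfies
$$
x^{\,\nu(n)w/2}\ \leq\ |N_{K/\Q}\,\beta_{n+k,j}|\ \leq\ e^{O(\Lambda+H)} .
$$
Call $n$ \emph{rich} if $\nu(n)>C_1(\Lambda+H)/(w\log x)$, where $C_1$ is a sufficiently large constant depending on $K$. We conclude that if $n$ is rich and $m=n+k$ with $0\leq k<L$, then
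\begin{equation}\label{eq van}
\ord_{z=m}\,\langle F(z),\xi_m\rangle\geq w/2 .
\end{equation}

\emph{Step 3: the Wronskian.} Let $G_1,\ldots,G_s$ be a basis of the $K$-vector space spanned by the coordinates of $F$. Then $1\le s\leq\rho$, and $F=\sum_l G_lf_l$ with nonzero vectors $f_l\in K^\rho$. The Wronskian $W$ of $G_1,\ldots,G_s$ is a nonzero polynomial of degree less than $2\rho wB$.

Suppose that $m$ satisfies \eqref{eq van} and that $\langle f_1,\xi_m\rangle\neq0$. Replacing $G_1$ by $\langle F,\xi_m\rangle=\sum_l\langle f_l,\xi_m\rangle G_l$ multiplies $W$ by a nonzero constant. Hence
$$
\ord_{z=m}W\geq w/2-(s-1)>w/4 ,
$$
and so there are at most $8\rho B$ such integers $m$.

If $n$ is rich, then either $\langle f_1,\xi_{n+k}\rangle=0$ for all $0\le k<L$, or some $n+k$ with $0\le k<L$ is one of these integers. By (iii), the number of rich integers is at most $E+8\rho LB$.

\emph{Step 4: counting.} The Brun--Titchmarsh inequality \cite[Theorem 2]{MV} says that an interval of length $y>1$ contains at most $2y/\log y$ primes. Together with \eqref{eq range} it gives $\nu(n)\ll I/\log x$ for all $n$. Summing separately over the integers that are not rich and over the rich ones, we find
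$$
\frac I2\,\#\PP\ \leq\ \sum_{x<n\leq3x}\nu(n)\ \ll\ \frac{x(\Lambda+H)}{w\log x}+(E+\rho LB)\frac{I}{\log x}.
$$
Since $\Lambda/(wI)=\log(2x/B)/T$, this is \eqref{eq count}.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{main1}}\label{section main1}

Enlarging $K$ does not decrease a positive value of $v_p$, so we may assume that $K$ contains the characteristic roots. The group generated by the nonzero roots is the product of a finite group, of order $m$ say, and a free abelian group with a basis $\gamma_1,\ldots,\gamma_d$. Put
$$
g_n:=(n,\gamma_1^n,\ldots,\gamma_d^n).
$$
For large $n$ in a fixed residue class modulo $m$ we have $u_n=Q(g_n)$, where $Q\in K[X_0,X_1^{\pm1},\ldots,X_d^{\pm1}]$ depends on the class. The classes with $Q=0$ contribute only finitely many primes. Multiplying $Q$ by a nonzero integer and by a monomial in $X_1,\ldots,X_d$ changes $v_p(Q(g_p))$ for finitely many $p$ only. Thus we may assume that $Q\in\O[X_0,\ldots,X_d]$, and that its total degree $D$ is positive, the constant case being trivial.

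From now on the constants depend on $K$, $Q$ and the $\gamma_j$. Put $r:=d+1$. We shall find $w_0$ such that, for all integers $w$ with $w_0\leq w\leq x^{1/2}$, the set
$$
\PP:=\{x<p\leq2x:\ \ord_\p Q(g_p)\geq w\ \text{ for some }\p\mid p\}
$$
satisfies
\begin{equation}\label{eq dyadic}
\#\PP\ll w^{-\frac1{2r+3}}\,\frac{x}{\log x}.
\end{equation}
This implies the theorem. Indeed, the theorem is trivial for bounded $w$. For $w_0\le w\leq x^{1/4}$ we sum \eqref{eq dyadic} over the intervals $(y,2y]$ with $y=x/2^j\geq x^{1/2}$, $j\geq1$. The primes that remain number at most $2x^{1/2}$, which is acceptable.

Choose
$$
T:=\lfloor w^{\frac1{2r+2}}\rfloor,\qquad S:=rDT,\qquad \rho:=\binom{S+r}{r},\qquad L:=\rho,\qquad B:=\Big\lfloor\frac{x}{T\rho^2}\Big\rfloor .
$$
Then $\rho\ll T^r$. If $w_0$ is large, we have $T\geq 2$ and $T\rho^2\leq w\leq x^{1/2}$. Hence $x/(2\rho^2)\leq I\leq x/\rho^2$, and \eqref{eq range} holds.

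Using the monomial basis, identify $K^\rho$ with the space $V_S$ of polynomials in $X_0,\ldots,X_d$ of total degree at most $S$. Let $q$ be a positive integer such that all $q\gamma_j^{\pm1}$ lie in $\O$, and define
\begin{align*}
Q_i&:=q^{Di}\,Q(X_0-i,\ \gamma_1^{-i}X_1,\ldots,\gamma_d^{-i}X_d)\in\O[X_0,\ldots,X_d],\\
U_i&:=Q_i\cdot V_{S-D},\qquad\quad \langle f,\xi_n\rangle:=q^{Sn}f(g_n).
\end{align*}
We check the three hypotheses of Proposition \ref{prop count}.

\begin{description}
\item[(i)] We have
$$
\frac{\dim U_i}{\rho}=\prod_{k=1}^r\Big(1-\frac{D}{S+k}\Big)\geq1-\frac{rD}{S}=1-\frac1T .
$$
Moreover $\log\|Q_i\|\ll I$. By Lemma \ref{lemm lin}(ii), the space $U_i$ is the zero set of at most $\rho/T$ forms of logarithmic size $\ll\rho(I+\log\rho)\ll x$. The vectors $\xi_n$ lie in $\O^\rho$, and $\log\|\xi_n\|\ll Sx$. So we may take $H\ll Tx$.

\item[(ii)] Let $p\in\PP$, and let $\p$ be as in the definition of $\PP$. Since $p>w_0^2$ is large, the numbers $q$, $\gamma_j$ and the nonzero coefficients of $Q$ are $\p$-units. The substitution that defines $Q_i$ is invertible modulo $\p$, so $Q_i\not\equiv0\pmod\p$. If $f=Q_iR$ is $\p$-integral, then so is $R$, by Gauss's lemma. Hence
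$$
f(g_{p+i})=q^{Di}\,Q(g_p)\,R(g_{p+i})
$$
has order at least $w$ at $\p$.

\item[(iii)] The substitution $(X_0,X_1,\ldots,X_d)\mapsto(X_0+1,\gamma_1X_1,\ldots,\gamma_dX_d)$ acts linearly on $V_S$. By the Cayley--Hamilton theorem, if $f(g_n)$ vanishes for $\rho$ consecutive values of $n$, then it vanishes for all larger $n$. Distinct monomials in the $\gamma_j$ are distinct nonzero numbers, so this forces $f=0$. We may take $E=0$.
\end{description}

The three terms in \eqref{eq count} are now
$$
\frac{\log(2x/B)}{T}\ll\frac{\log T}{T},\qquad
\frac{H}{wI}\ll\frac{T\rho^2}{w}\ll\frac1T,\qquad
\frac{\rho LB}{x}\leq\frac1T .
$$
Since $(\log T)/T\ll w^{-1/(2r+3)}$, we obtain \eqref{eq dyadic}. \hfill$\square$

%=====================================================================
\section{Shifts of a holonomic sequence}\label{section hol}

Let $(u_n)$ be a holonomic sequence that is not eventually zero. After shifting the index and decreasing $r$, we may assume that $P_0P_r\neq0$ in \eqref{eq rec}. Then $r\geq1$, and for large $n$ the column vectors $\bu_n:=(u_n,\ldots,u_{n+r-1})^{\sf t}$ satisfy
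$$
\bu_{n+1}=A(n)\,\bu_n,\qquad A\in{\rm GL}_r(K(t)).
$$
In this section the implied constants depend only on $K$ and the sequence.

The coordinates of $\bu_n$ may satisfy algebraic relations, so we first choose independent coordinates. Sequences in $K$, taken modulo those that are eventually zero, form a $K(t)$-algebra in which $t$ is the sequence $(n)$. Let $\mathcal R$ be the subalgebra generated by the $r$ coordinates of $(\bu_n)$. By Noether normalization there are linear combinations $y_1,\ldots,y_d$ of these coordinates, with $0\leq d\leq r$, that are algebraically independent over $K(t)$ and such that $\mathcal R$ is integral over $K(t)[y_1,\ldots,y_d]$. The coefficients of these combinations may be taken in $\Z$, since $\Z$ is an infinite subset of $K(t)$. We write $y(n):=(y_1(n),\ldots,y_d(n))$.

Let $c$ be a row of $r$ indeterminates. The sequence $(c\,\bu_n)$ is an element of $\mathcal R[c]$, and so it is integral over $K(t)[y,c]$. An equation of integral dependence amounts to finitely many identities in $\mathcal R$. Hence there are polynomials $a_1,\ldots,a_D\in K(t)[Y,c]$, where $Y=(Y_1,\ldots,Y_d)$, and an integer $n_1\geq1$ such that
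\begin{equation}\label{eq int}
(c\,\bu_n)^D+\sum_{k=1}^Da_k(n,y(n),c)\,(c\,\bu_n)^{D-k}=0\qquad(n\geq n_1,\ c\in K^r).
\end{equation}
Multiplying the equation by a power of $c\,\bu_n$, we may assume that each $a_k$ has total degree at most $D$ in $(Y,c)$.

Fix a nonzero $g\in\Z[t]$ such that the entries of $gA$ and $gA^{-1}$, and the coefficients of all $ga_k$, lie in $\O[t]$. Increase $n_1$ so that for $n\geq n_1$ the recurrence holds and $g(n)\neq0$. Let $q$ be a positive integer with $q\bu_{n_1}\in\O^r$, and put $q_n:=q\prod_{n_1\leq k<n}g(k)$. Then
\begin{equation}\label{eq den}
q_ny(n)\in\O^d,\qquad \log|q_n|+\log\|q_ny(n)\|\ll n\log(2n)\qquad(n\geq n_1).
\end{equation}

\begin{lemm}\label{lemm Qi}
There are positive integers $C_2,C_3$ and nonzero polynomials $Q_i\in\O[t,Y]$, $i\geq0$, with the following properties.
\begin{description}
\item[(i)] $\deg_YQ_i\leq D$, $\ \deg_tQ_i\leq C_2(i+1)$, and $\ \log\|Q_i\|\ll(i+1)\log(i+2)$.
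\item[(ii)] Let $x$ be large, $x<p\leq2x$, $\p\mid p$ and $0\le i\leq x$. If $u_p\neq0$ and $\ord_\p u_p\geq0$, then
$$
\ord_\p Q_i\big(p+i,\ y(p+i)\big)\geq\ord_\p u_p-C_3 .
$$
\end{description}
\end{lemm}

\begin{proof}
Let $c_i(t)$ be the first row of $A(t-i)^{-1}A(t-i+1)^{-1}\cdots A(t-1)^{-1}$, so that $c_i(n)\bu_n=u_{n-i}$ for $n\geq n_1+i$. The polynomials $a_k(t,Y,c_i(t))$, $1\leq k\leq D$, are not all zero, since otherwise \eqref{eq int} would give $u_{n-i}=0$ for all large $n$. Let $k$ be the largest index for which this polynomial is nonzero, and put
$$
Q_i:=g(t)\,\big(g(t-1)\cdots g(t-i)\big)^D\,a_k(t,Y,c_i(t)).
$$
The row $g(t-1)\cdots g(t-i)\,c_i(t)$ comes from a product of $i$ matrices over $\O[t]$, each of bounded degree and of size $(i+2)^{O(1)}$. This proves (i).

We turn to (ii). For large $x$ the polynomial $g$ is nonzero modulo $p$. Hence $p$ divides $g(l)$ for at most $4\deg g$ integers $l\in[n_1,4x]$. Each of them has $\ord_\p g(l)\ll1$, because $0<|g(l)|\leq x^{O(1)}$. The product of all $g(l)$, $n_1\le l\le 4x$, therefore has bounded order at $\p$. Put $n=p+i$. It follows that the numbers $\alpha_j:=a_j(n,y(n),c_i(n))$ satisfy $\ord_\p\alpha_j\geq-C_3$ for a constant $C_3$.

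Now put $c=c_i(n)$ in \eqref{eq int}. We have $c\,\bu_n=u_p\neq0$ and $\alpha_j=0$ for $j>k$. Dividing by $u_p^{D-k}$ we get
$$
\alpha_k=-u_p\,(u_p^{k-1}+\alpha_1u_p^{k-2}+\cdots+\alpha_{k-1}).
$$
Since $Q_i(n,y(n))$ is an integer multiple of $\alpha_k$, this proves (ii).
\end{proof}

The next lemma takes the place of the Cayley--Hamilton argument of Section \ref{section main1}.

\begin{lemm}\label{lemm zeros}
Let $S_0,S\geq1$ be integers, let $f\in K[t,Y]$ be nonzero with $\deg_tf<S_0$ and $\deg_Yf\leq S$, and put $L:=\binom{S+r}{r}$. The number of $n\geq n_1$ such that $f(n+k,y(n+k))=0$ for all $0\leq k<L$ is $O\big(L(S_0+LS)\big)$.
\end{lemm}

\begin{proof}
Put $\varphi(n):=f(n,y(n))$. Since the $y_j$ are algebraically independent over $K(t)$, this sequence is not eventually zero. Let $\bm_n$ be the column of the $L$ monomials of degree at most $S$ in the coordinates of $\bu_n$. Then $g(n)^S\bm_{n+1}=M(n)\bm_n$, where $M$ is a matrix over $K[t]$ of degree $O(S)$.

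Write $\varphi(n)=b_0(n)\bm_n$ with a nonzero row $b_0$ over $K[t]$ of degree less than $S_0$, and define $b_{k+1}(t):=b_k(t+1)M(t)$. Then $\deg b_k\ll S_0+kS$. For $n\geq n_1$, the number $b_k(n)\bm_n$ equals $\varphi(n+k)$ times a nonzero integer.

Let $s\leq L$ be the first index such that $b_s$ lies in the $K(t)$-span of $b_0,\ldots,b_{s-1}$. This span is stable under $b(t)\mapsto b(t+1)M(t)$, so it contains every $b_k$. Let $\delta(t)$ be a nonzero $s\times s$ minor of the matrix with rows $b_0,\ldots,b_{s-1}$. Its degree is $O(L(S_0+LS))$.

Suppose that $n$ is counted in the lemma and that $\delta(n)\neq0$. By Cramer's rule, every $b_k(n)$ is a linear combination of $b_0(n),\ldots,b_{s-1}(n)$. Hence $\varphi(n+k)=0$ for all $k\geq0$, which is impossible. Thus every such $n$ is a root of $\delta$.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{main2}}\label{section main2}

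We may assume that $(u_n)$ is not eventually zero, and we keep the notation of Section \ref{section hol}. Decreasing $r$ only strengthens the assertion. The constants may now depend on $\varepsilon$ as well. Put $\eta:=\varepsilon/(2r+3)$. It suffices to prove that, for large $x$, the set
$$
\PP_0:=\{x<p\leq2x:\ u_p\neq0,\ v_p(u_p)\geq x^{\frac12+\varepsilon}\}
$$
has $O(x^{1-\eta})$ elements. Choose
$$
T:=\lfloor x^{\eta}\rfloor,\qquad B:=\lfloor x^{\frac{1-\varepsilon}{2}}\rfloor,\qquad w:=\lfloor\tfrac12x^{\frac12+\varepsilon}\rfloor,
$$
$$
S_0:=2C_2TI,\qquad S:=2(d+1)DT,\qquad L:=\binom{S+r}{r},
$$
where $I=TB$. We shall use several times the inequality
\begin{equation}\label{eq TB}
T^{2r+3}B^2\leq x .
\end{equation}

Identify $K^\rho$ with the space $V$ of polynomials $f\in K[t,Y]$ with $\deg_tf<S_0$ and $\deg_Yf\leq S$. Then
$$
\rho=S_0\binom{S+d}{d}\ll T^{r+2}B\leq x^{\frac{1+\varepsilon}{2}},\qquad L\ll T^r,
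$$
and \eqref{eq range} holds for large $x$. Let $V'$ be the subspace of $V$ given by $\deg_tf<S_0-C_2I$ and $\deg_Yf\leq S-D$. For $0\le i<I$ and $x<n\leq4x$ define
$$
U_i:=Q_i\cdot V'\subset V,\qquad\langle f,\xi_n\rangle:=q_n^S\,f(n,y(n)).
$$

For each $i<I$ fix a nonzero coefficient of $Q_i$. Its norm is $e^{O(I\log x)}$ in absolute value, so it has $O(I)$ prime factors larger than $x$. Remove all these primes from $\PP_0$, and call the remaining set $\PP$. By \eqref{eq TB} we have removed $O(I^2)=O(x/T)$ primes. We check the hypotheses of Proposition \ref{prop count} for $\PP$.

\begin{description}
\item[(i)] We have $\dim U_i/\rho\geq(1-\frac1{2T})(1-\frac{dD}{S})\geq1-\frac1T$. By Lemmas \ref{lemm lin}(ii) and \ref{lemm Qi}(i), the equations of $U_i$ have logarithmic size $\ll\rho I\log x$, and this is $\ll x\log x$ by \eqref{eq TB}. By \eqref{eq den}, we have $\xi_n\in\O^\rho$ and $\log\|\xi_n\|\ll(S_0+Sx)\log x$. So we may take $H\ll Tx\log x$.

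\item[(ii)] For $p\in\PP$ choose $\p$ with $\ord_\p u_p=v_p(u_p)$. Then $Q_i\not\equiv0\pmod\p$ for all $i<I$. If $f=Q_iR$ is $\p$-integral, with $R\in V'$, then $R$ is $\p$-integral. For $n=p+i$ we have
$$
\langle f,\xi_n\rangle=q_n^D\,Q_i(n,y(n))\cdot q_n^{S-D}R(n,y(n)).
$$
The second factor is $\p$-integral by \eqref{eq den}. By Lemma \ref{lemm Qi}(ii), the first has order at least $x^{1/2+\varepsilon}-C_3\geq w$.

\item[(iii)] By Lemma \ref{lemm zeros} we may take $E\ll L(S_0+LS)\ll T^{2r+2}B$.
\end{description}

The three terms in \eqref{eq count} are
$$
\frac{\log(2x/B)}{T}\ll\frac{\log x}{T},\qquad
\frac{H}{wI}\ll x^{-\varepsilon/2}\log x,\qquad
\frac{E+\rho LB}{x}\ll\frac{T^{2r+2}B^2}{x}\leq\frac1T .
$$
Hence $\#\PP\ll x/T$, and so $\#\PP_0\ll x^{1-\eta}$. \hfill$\square$

\begin{rem}\rm
The difference between the two theorems comes from the degree of $Q_i$. For constant coefficients it is bounded, and $\rho$ does not depend on $x$. In general the degree in $t$ grows linearly with $i$, so that $w\geq4\rho\gg I$. Since \eqref{eq count} is useful only when $wI$ exceeds $H$, which is at least of order $x$, the argument stops at the exponent $\frac12$.
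\end{rem}

%=====================================================================
\section{Arithmetic consequences}\label{section app}

\subsection{The case of Fermat quotients}

The ring introduced in \cite{Ro1} is
$$
\widehat{\mathcal A}:=\varprojlim_w\ \Big(\prod_p\Z/p^w\Z\Big)\Big/\Big(\bigoplus_p\Z/p^w\Z\Big).
$$
A family of $p$-integral rational numbers $b_p$, given for all large $p$, defines an element of $\widehat{\mathcal A}$. This element is zero if and only if $\ord_pb_p\to\infty$. Let $\mathbf p$ be the element defined by $b_p=p$. For $a\in\Q^\times$, let $\mathbf q(a)$ be the element defined by $q_p(a):=(a^{p-1}-1)/p$. For transcendence questions in the first quotient of $\widehat{\mathcal A}$, where $w=1$, see \cite{LZ}.

\begin{coro}\label{coro fermat}
Let $a_1,\ldots,a_d\in\Q^\times$ be multiplicatively independent, and let $P\in\Q[X_0,\ldots,X_d]$ be nonzero. The primes $p$ such that
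$$
P\big(p,\ q_p(a_1),\ldots,q_p(a_d)\big)\equiv0\pmod{p^w}
$$
have upper density $O(w^{-1/(2d+5)})$. In particular, $\mathbf p,\mathbf q(a_1),\ldots,\mathbf q(a_d)$ are algebraically independent over $\Q$ in $\widehat{\mathcal A}$.
\end{coro}

\begin{proof}
The polynomial
$$
Q:=X_0^{\deg P}\,P\Big(X_0,\ \frac{X_1-a_1}{a_1X_0},\ldots,\frac{X_d-a_d}{a_dX_0}\Big)
$$
is nonzero. So $u_n:=Q(n,a_1^n,\ldots,a_d^n)$ is a nonzero linear recurrence of rank at most $d$, and no quotient of two distinct characteristic roots is a root of unity. By the Skolem--Mahler--Lech theorem, see \cite[Ch.~2]{EPSW}, such a sequence has finitely many zeros. The congruence in the statement implies $\ord_pu_p\geq w$, and we apply Theorem \ref{main1}.
\end{proof}

\subsection{The case of Gauss congruences}

If $u_n$ is the trace of the $n$-th power of an integer matrix, then $u_p\equiv u_1\pmod p$ for all $p$. M\"uller \cite{Mu} determined the linear recurrences that satisfy the full system of second order congruences of \cite{SVW}, which involves the terms $u_{mp^k}$ for all $m$ and $k$. When the order is large, the single term $u_p$ and a small proportion of the primes already force degeneracy.

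\begin{coro}
Let $(u_n)$ be a linear recurrence of integers and let $\delta>0$. There is an integer $w$ with the following property. If $u_p\equiv u_1\pmod{p^w}$ for a set of primes of upper density at least $\delta$, then $u_n=u_1$ for all $n$ in an infinite arithmetic progression.
\end{coro}

\begin{proof}
If there is no such progression, then $u_n-u_1$ has finitely many zeros, by the Skolem--Mahler--Lech theorem. Apply Theorem \ref{main1} to this sequence.
\end{proof}

\subsection{The case of factorials, harmonic sums and Ap\'ery numbers}

The sequences
$$
(n-1)!+1,\qquad \binom{2n}{n}-2,\qquad \sum_{k=1}^{n-1}\frac1k,\qquad
\sum_{k=0}^n\binom nk^2\binom{n+k}{k}^2-5
$$
are holonomic of order at most $3$, and they are nonzero for $n\geq2$. For $p\geq5$ their $p$-th terms are divisible by $p$, $p^3$, $p^2$ and $p^3$, respectively, by the theorems of Wilson, Wolstenholme and Gessel \cite{Ge}. Let $0<\varepsilon\leq\frac14$. Theorem \ref{main2} shows that in each case the exact exponent is less than $p^{1/2+\varepsilon}$ for all but $O(x^{1-\varepsilon/9})$ primes $p\leq x$.

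\end{document}
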